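\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Intervals with few pairwise coprime integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(n,k)$ be the largest number of pairwise coprime integers among $n+1,\dots,n+k$, and let $M(k)$ be the minimum of $F(n,k)$ over $n$. The problem of estimating $M(k)$ goes back to Erd\H{o}s and Selfridge. The best upper bounds have come from constructions of large gaps between primes, and have the form $k/(\log k)^{2-o(1)}$. We gain a power of the logarithm by showing that
\[
M(k)\leq \frac{k}{(\log k)^{5/2-o(1)}}.
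\]
Instead of covering the integers that survive the Erd\H{o}s--Rankin sieve, we use the large primes to build a graph on them with small independence number.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For integers $n\geq 0$ and $k\geq 1$, let $F(n,k)$ denote the size of the largest pairwise coprime subset of $\{n+1,\dots,n+k\}$, and put
\[
M(k):=\min_{n\geq 0}F(n,k).
\]
Thus $M(k)$ is the number of pairwise coprime integers that one is sure to find among any $k$ consecutive integers. Its first values form sequence A062571 of the On-Line Encyclopedia of Integer Sequences.

Erd\H{o}s and Selfridge \cite{ES} studied the extreme values of $F(n,k)$ in 1971. They gave the lower bound $M(k)\geq k^{1/2-\epsilon}$ for large $k$. McNew \cite[Theorem 2.2]{Mc} corrected their argument and sharpened the conclusion to $M(k)\gg \sqrt{k}/\log k$. The mean and the typical value of $F(n,k)$ as $n$ varies were recently considered by Zhang and Li \cite{ZL}.

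We are concerned with upper bounds. The starting point is $F(0,k)=\pi(k)+1$, and every improvement known to us comes from covering an interval by residue classes. Let $Y(x)$ be the length of the longest interval of integers that can be covered by one residue class modulo each prime $p\leq x$. If $Y(x)\geq k$, then there are $k$ consecutive integers each having a prime factor at most $x$, so that
\begin{equation}\label{cover}
M(k)\leq \pi(x).
\end{equation}
Write $\log_j$ for the $j$-fold iterated logarithm. Rankin's lower bound for $Y(x)$ \cite{Ra} gives
\[
M(k)\ll \frac{k}{(\log k)^2}\cdot\frac{(\log_2 k)^2}{\log_3 k},
\]
and the work of Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT} removes one factor of $\log_2 k$. The strongest covering result at present is $Y(x)\gg x\log x/\log_3 x$, obtained in 2026 with the tilted sieve of GPT-5.6 Sol; see Freiberg's account \cite[Section 1]{Fr}. It gives
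\begin{equation}\label{previous}
M(k)\ll \frac{k\log_3 k}{(\log k)^2}.
\end{equation}
The still longer prime gaps found by OpenAI, also described in \cite{Fr}, do not improve the bound for $Y(x)$. So the known coverings do not even give $M(k)=O(k/(\log k)^2)$.

We improve \eqref{previous} by a factor of $(\log k)^{1/2-o(1)}$.

\begin{theorem}\label{thm}
For all sufficiently large $k$,
\[
M(k)\ll \frac{k}{(\log k)^{5/2}}\cdot\frac{(\log_2 k)^4}{(\log_3 k)^{3/2}}.
\]
The implied constant is absolute and effective.
\end{theorem}

In particular, at least $r(\log r)^{5/2-o(1)}$ consecutive integers are needed to guarantee $r$ pairwise coprime ones. To obtain this from \eqref{cover}, one would have to prove $Y(x)\geq x(\log x)^{3/2-o(1)}$. That exponent is halfway between the known one and the conjecture $Y(x)=x(\log x)^{2+o(1)}$ of Maier and Pomerance \cite{MP}. We do not determine the order of magnitude of $M(k)$, and we prove nothing new about $Y(x)$.

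The source of the gain is that the interval does not have to be covered. A large prime dividing two of its elements prevents them from lying in the same pairwise coprime set. We use far more primes in this way than there are elements left by the Erd\H{o}s--Rankin sieve, so that a typical remaining element conflicts with many others.

Several ingredients are borrowed. The preliminary sieve is that of Erd\H{o}s \cite{Er} and Rankin \cite{Ra}. Maier and Pomerance \cite{MP}, and later Pintz \cite{Pi}, placed two survivors in one class modulo a large prime, with the aim of covering them economically. We need many such pairs inside \emph{every} moderately large set of survivors. This is a statement of the type proved by S\'ark\"ozy \cite{Sa}, and we approach it through an almost nonnegative trigonometric polynomial, in the manner of Kamae and Mend\`es France \cite{KM}. The sparseness of the survivors is handled by a large sieve inequality for sifted sets, which we derive from a lemma of Montgomery \cite{Mo}. Inequalities of this kind go back to Bombieri and Davenport \cite{BD}; see also Ramar\'e \cite{Rm}.

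\section{Notation and Conventions}

Throughout, $k$ is sufficiently large and $L:=\log k$. All implied constants, and the constants $C_0,C_1,C_2$, are positive and absolute. The letters $p,q,\ell$ denote primes. We write $[k]:=\{1,\dots,k\}$, $\T:=\mathbb{R}/\mathbb{Z}$ and $e(\theta):=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer.

For $I\subseteq[k]$ we put
\[
f_I(\alpha):=\sum_{i\in I}e(i\alpha),
\]
so that $\int_\T|f_I|^2=|I|$. We let $N_p(I)$ be the number of unordered pairs of distinct elements of $I$ that are congruent modulo $p$.

The sieve parameters are
\[
w:=L^{15},\qquad z:=\exp\left(\frac{L\log_3 k}{4\log_2 k}\right),\qquad y:=k^{1/100},\qquad x:=\frac{k}{L^2}.
\]
We also set
\[
\sigma:=\frac{\log w}{\log z}=\frac{60(\log_2 k)^2}{L\log_3 k},\qquad J:=\lfloor\sigma^{-1/2}\rfloor,\qquad P:=\frac{k}{J}.
\]
Then $\sigma\geq 1/L$, $25\leq J\leq L^{1/2}$, and
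\[
2J<w<z<y<x<P/2.
\]
Finally, let
\[
\Delta:=\frac{\sigma^{3/2}k\log_2 k}{L}.
\]
In this notation Theorem \ref{thm} asserts that $M(k)\ll\Delta$.

\section{Outline of the proof of Theorem \ref{thm}}

This section is informal, and we ignore powers of $\log_2 k$ in it.

Choosing $n$ amounts to choosing, for each prime $p$, the residue class of those $i$ for which $p\mid n+i$. The primes up to $x$ divide at most $\pi(x)\approx k/L^3$ members of a pairwise coprime set, so we may use them freely. With these primes we run the Erd\H{o}s--Rankin sieve. Apart from a few smooth numbers, it leaves a set $\cS$ of about $k/L^2$ primes.

There are about $k/(JL)$ primes in $(P/2,P]$. For each of them we pick at random two elements of $\cS$ in a common residue class, and we select that class. The chosen pairs form a graph on $\cS$ of average degree about $L/J$. If it behaved like a random graph, its independent sets would occupy at most a proportion of about $J/L$ of the vertices.

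The graph has arithmetic structure, however. The endpoints of an edge differ by $jp$ with $j<2J$, so a residue class modulo a prime slightly larger than $2J$ spans no edges. This produces independent sets of relative size about $1/J$. Our main lemma says that there is no worse obstruction: every subset of $\cS$ of somewhat larger relative size contains a fair share of the available pairs. The two proportions $J/L$ and $1/J$ agree when $J\approx L^{1/2}$. A union bound then shows that every independent set has at most about $|\cS|/L^{1/2}\approx k/L^{5/2}$ elements.

\section{First Steps towards Theorem \ref{thm}}

Suppose that a residue class $a_p\pmod p$ has been chosen for each $p\leq P$. Call a set $I\subseteq[k]$ \emph{independent} if each of these classes contains at most one element of $I$. Subsets of independent sets are independent.

\begin{lemma}\label{crt}
If every independent set has at most $m$ elements, then $M(k)\leq m$.
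\end{lemma}

\begin{proof}
Use the Chinese remainder theorem to find $n\geq 0$ with $n\equiv-a_p\pmod p$ for all $p\leq P$. If $i\equiv a_p\pmod p$, then $p\mid n+i$. Hence $I$ is independent whenever the numbers $n+i$, $i\in I$, are pairwise coprime, and so $F(n,k)\leq m$.
\end{proof}

Let $\cP$ be the set of primes in $(P/2,P]$. The prime number theorem gives
\begin{equation}\label{sizeP}
|\cP|\sim\frac{P}{2L},\qquad\text{and so}\qquad |\cP|\geq\frac{\sigma^{1/2}k}{3L}.
\end{equation}
The classes are chosen in three stages.
\begin{enumerate}
\item[Stage 1.] Take $a_p=0$ for $p\leq w$ and for $z<p\leq x$.
\item[Stage 2.] Take $a_p=1$ for $w<p\leq z$.
\item[Stage 3.] Choose $a_p$ for $p\in\cP$ by the random procedure of Section \ref{random}.
\end{enumerate}
The classes for $x<p\leq P/2$ are arbitrary. Define
\[
\cS:=\{q \text{ prime}: x<q\leq k,\ q\not\equiv 1\ (\mathrm{mod}\ \ell)\text{ for all }w<\ell\leq z\}.
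\]

\begin{lemma}\label{reduce}
Every independent set $I$ satisfies $|I|\leq|I\cap\cS|+O(k/L^3)$.
\end{lemma}

\begin{proof}
At most $\pi(x)\ll k/L^3$ elements of $I$ lie in a class from the first two stages. Let $i\in[k]$ lie in none of these classes. If $i$ has a prime factor $q>z$, then $q>x$, and so $i/q<L^2<w$. As $i$ has no prime factor up to $w$, we get $i=q$, and therefore $i\in\cS$. Otherwise all prime factors of $i$ are at most $z$.

Put $u:=L/\log z=4\log_2k/\log_3k$. Since $u\to\infty$ and $z\geq L^2$, the number of $z$-smooth integers up to $k$ is $ku^{-(1+o(1))u}$ by \cite{CEP}. This equals $kL^{-4+o(1)}$, which is acceptable.
\end{proof}

Since $k/L^3=o(\Delta)$, it remains to carry out Stage 3 so that every independent subset of $\cS$ has $O(\Delta)$ elements.

\section{Random Construction}\label{random}

We need an upper bound for the number of congruent pairs in $\cS$, and a lower bound for the number in an arbitrary large subset of $\cS$.

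\begin{lemma}\label{upper}
We have $|\cS|\ll\sigma k/L$. Moreover, there is a constant $C_1$ such that
\[
N_p(\cS)\leq C_1\frac{J\sigma^2k}{L^2}\qquad\text{for every }p\in\cP.
\]
\end{lemma}

\begin{lemma}\label{lower}
There is a constant $C_0$ such that every $I\subseteq\cS$ with $|I|\geq C_0\Delta$ satisfies
\[
\sum_{p\in\cP}N_p(I)\geq\frac{J\,|\cP|\,|I|^2}{100k}.
\]
\end{lemma}

We postpone the proofs and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm}]
For each $p\in\cP$ with $N_p(\cS)>0$, choose one of the $N_p(\cS)$ congruent pairs uniformly at random, and let $a_p$ be the class containing it. Make these choices independently for different $p$. If $N_p(\cS)=0$, take $a_p=0$.

Let $m:=\lceil\max(C_0,600C_1)\Delta\rceil$, and fix $I\subseteq\cS$ with $|I|=m$. If $I$ is independent, then none of the chosen pairs is contained in $I$. By Lemmas \ref{upper} and \ref{lower},
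\[
\mathbb{P}(I\text{ is independent})\leq\prod_{\substack{p\in\cP\\N_p(\cS)>0}}\left(1-\frac{N_p(I)}{N_p(\cS)}\right)
\leq\exp\left(-\frac{|\cP|\,m^2L^2}{100C_1\sigma^2k^2}\right).
\]
Using \eqref{sizeP} and the definition of $\Delta$, we find that
\[
\frac{|\cP|\,m^2L^2}{100C_1\sigma^2k^2}\geq\frac{m^2L}{300C_1\sigma^{3/2}k}=\frac{m^2\log_2k}{300C_1\Delta}\geq 2m\log_2k.
\]
So $I$ is independent with probability at most $L^{-2m}$.

By Lemma \ref{upper} we have $|\cS|/m\ll\sigma^{-1/2}\leq L^{1/2}$. The number of $m$-element subsets of $\cS$ is therefore at most
\[
\left(\frac{e|\cS|}{m}\right)^m\leq L^m.
\]
Hence, with probability at least $1-L^{-m}$, none of them is independent. Fix such an outcome. Lemma \ref{reduce} shows that every independent subset of $[k]$ has at most $m+O(k/L^3)\ll\Delta$ elements, and Lemma \ref{crt} completes the proof.
\end{proof}

\section{Proofs of Lemmas \ref{upper} and \ref{lower}}

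Let $\fM$ be the set of $\alpha\in\T$ such that $\|\alpha-b/d\|\leq w/k$ for some integers $b$ and $1\leq d\leq w$. It contains the central arc
\[
\fM_0:=\{\alpha\in\T:\|\alpha\|\leq 1/(6k)\}.
\]
On this arc,
\begin{equation}\label{cos}
\cos(2\pi t\alpha)\geq\tfrac12\qquad\text{for all integers }|t|\leq k.
\end{equation}
Thus every $I\subseteq[k]$ has $|f_I|\geq|I|/2$ on $\fM_0$, and
\begin{equation}\label{central}
\int_{\fM_0}|f_I(\alpha)|^2\,d\alpha\geq\frac{|I|^2}{12k}.
\end{equation}

Both lemmas rest on the following estimate, which is proved in Section \ref{sieve}. Its first part is the usual upper bound sieve. Its second part says that only a small share of the Fourier mass of a sifted set can lie on $\fM$.

\begin{lemma}\label{sifted}
For each prime $\ell\leq y$, let $\nu(\ell)$ be an integer with $1\leq\nu(\ell)\leq\min(4,\ell-1)$. Suppose that $I\subseteq[k]$ avoids $\nu(\ell)$ residue classes modulo $\ell$ for each $\ell\leq y$. Then
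\begin{equation}\label{siftA}
|I|\leq 24k\prod_{\ell\leq y}\left(1-\frac{\nu(\ell)}{\ell}\right)
\end{equation}
and
\begin{equation}\label{siftB}
\int_\fM|f_I(\alpha)|^2\,d\alpha\leq 2|I|\prod_{w<\ell\leq y}\left(1-\frac{\nu(\ell)}{\ell}\right).
\end{equation}
\end{lemma}

In applying it we use the inequality $1-\nu/\ell\leq(1-1/\ell)^\nu$ and Mertens' theorem, which gives
\begin{equation}\label{mertens}
\begin{gathered}
\prod_{\ell\leq y}\left(1-\frac1\ell\right)\asymp\frac1L,\qquad
\prod_{w<\ell\leq y}\left(1-\frac1\ell\right)\asymp\frac{\log_2k}{L},\\
\prod_{w<\ell\leq z}\left(1-\frac1\ell\right)\asymp\sigma.
\end{gathered}
\end{equation}
The elements of $\cS$ are primes exceeding $y$. So every $I\subseteq\cS$ avoids the class $0$ modulo each $\ell\leq y$, and it also avoids the class $1$ when $w<\ell\leq z$. Lemma \ref{sifted} therefore gives $|\cS|\ll\sigma k/L$ and
\begin{equation}\label{major}
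\int_\fM|f_I(\alpha)|^2\,d\alpha\ll|I|\,\frac{\sigma\log_2k}{L}\qquad(I\subseteq\cS).
\end{equation}

\begin{proof}[Proof of Lemma \ref{upper}]
We have just bounded $|\cS|$. Fix $p\in\cP$. Two distinct elements of $\cS$ that are congruent modulo $p$ differ by $jp$, where $1\leq j<k/p<2J$. Hence $N_p(\cS)=\sum_{1\leq j<2J}|\cS_j|$, where
\[
\cS_j:=\{q\in\cS:q+jp\in\cS\}.
\]
The set $\cS_j$ avoids the classes $0$ and $-jp$ modulo each $\ell\leq y$. As $p>y$, these classes are distinct unless $\ell\mid j$. If $w<\ell\leq z$, then $\ell\nmid 2j$, and $\cS_j$ avoids the classes
\[
0,\quad 1,\quad -jp,\quad 1-jp.
\]
These are distinct unless $\ell\mid(jp)^2-1$. We may therefore apply \eqref{siftA} with
\[
\nu(\ell)=\begin{cases}
1&\text{if }\ell\mid 2j,\\
4&\text{if }w<\ell\leq z\text{ and }\ell\nmid(jp)^2-1,\\
2&\text{otherwise.}
\end{cases}
\]
Together with \eqref{mertens}, this gives
\[
|\cS_j|\ll\frac{\sigma^2k}{L^2}\cdot\frac{j}{\phi(j)}\prod_{\substack{\ell>w\\ \ell\mid(jp)^2-1}}\left(1-\frac1\ell\right)^{-2}.
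\]
The last product has $O(L)$ factors, each equal to $1+O(1/w)$, so it is bounded. Since $\sum_{j<2J}j/\phi(j)\ll J$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Consider the real trigonometric polynomial
\[
K(\alpha):=\sum_{p\in\cP}\ \sum_{0<|j|<J}\left(1-\frac{|j|}{J}\right)e(jp\alpha).
\]
By orthogonality, $\int_\T|f_I|^2K$ counts the triples $(q,q',p)\in I\times I\times\cP$ for which $q'-q=jp$ with $0<|j|<J$, each with weight at most $1$. Consequently
\begin{equation}\label{count}
2\sum_{p\in\cP}N_p(I)\geq\int_\T|f_I(\alpha)|^2K(\alpha)\,d\alpha.
\end{equation}
We establish three estimates for $K$.

First, since the Fej\'er kernel is nonnegative,
\begin{equation}\label{K1}
K(\alpha)=\sum_{p\in\cP}\Bigg(\frac1J\bigg|\sum_{j=1}^Je(jp\alpha)\bigg|^2-1\Bigg)\geq-|\cP|\qquad(\alpha\in\T).
\end{equation}

Second, all frequencies of $K$ satisfy $|jp|\leq k$, so \eqref{cos} gives
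\begin{equation}\label{K2}
K(\alpha)\geq\tfrac12(J-1)|\cP|\qquad(\alpha\in\fM_0).
\end{equation}

Third, we claim that
\begin{equation}\label{K3}
K(\alpha)\ll|\cP|L^{-5/2}\qquad(\alpha\notin\fM).
\end{equation}
Let $\alpha\notin\fM$ and $1\leq j<J$, and put $B:=L^{14}$, so that $JB\leq w$. Dirichlet's theorem provides coprime integers $b,d$ with $1\leq d\leq P/B$ and
\[
\left|j\alpha-\frac bd\right|\leq\frac{B}{dP}\leq\frac1{d^2}.
\]
If $d\leq B$, then $jd\leq w$ and $|\alpha-b/(jd)|\leq B/P=JB/k\leq w/k$, contrary to $\alpha\notin\fM$. So $B<d\leq P/B$. Vinogradov's estimate \cite[Chapter 25]{Da} states that if $(b,d)=1$ and $|\theta-b/d|\leq d^{-2}$, then
\[
\sum_{n\leq t}\Lambda(n)e(n\theta)\ll\left(td^{-1/2}+t^{4/5}+t^{1/2}d^{1/2}\right)(\log t)^4.
\]
For $\theta=j\alpha$ and $P/2\leq t\leq P$, the right side is $O(PB^{-1/2}L^4)=O(PL^{-3})$. We discard the higher prime powers, apply partial summation and use \eqref{sizeP} to obtain
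\[
\sum_{p\in\cP}e(jp\alpha)\ll PL^{-4}\ll|\cP|L^{-3}.
\]
The same bound holds for negative $j$ by conjugation. Summing over $0<|j|<J\leq L^{1/2}$ proves \eqref{K3}.

Now split the integral in \eqref{count} into three parts. On $\fM_0$ we use \eqref{K2} and \eqref{central}. On $\fM\setminus\fM_0$ we use \eqref{K1} and \eqref{major}. Outside $\fM$ we use \eqref{K3} and Parseval's identity. Since $L^{-5/2}\leq\sigma/L$ and $J\geq25$, there is a constant $C_2$ such that
\begin{equation}\label{final}
2\sum_{p\in\cP}N_p(I)\geq|\cP|\,|I|\left(\frac{J|I|}{25k}-C_2\frac{\sigma\log_2k}{L}\right).
\end{equation}
Take $C_0:=100C_2$. As $J\geq\sigma^{-1/2}/2$, the hypothesis $|I|\geq C_0\Delta$ implies that
\[
\frac{J|I|}{50k}\geq C_2\frac{\sigma\log_2k}{L}.
\]
The right side of \eqref{final} is then at least $J|\cP||I|^2/(50k)$, as required.
\end{proof}

\section{Proof of Lemma \ref{sifted}}\label{sieve}

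We use Montgomery's lemma \cite{Mo} (see also \cite[Chapter 7]{IK}) in the following form.

\begin{lemma}\label{mont}
Let $g$ be squarefree. Let $(c_n)$ be a finitely supported sequence of complex numbers whose support avoids $\nu(\ell)<\ell$ residue classes modulo each prime $\ell\mid g$. Then
\[
\sum_{\substack{h\bmod g\\(h,g)=1}}\bigg|\sum_nc_ne\left(\frac{nh}{g}\right)\bigg|^2\geq H(g)\bigg|\sum_nc_n\bigg|^2,
\]
where $H(g):=\prod_{\ell\mid g}\nu(\ell)/(\ell-\nu(\ell))$.
\end{lemma}

Let $I$ and $\nu$ be as in Lemma \ref{sifted}, and let $\cQ$ be a set of primes up to $y$. Write $\mathcal{G}$ for the set of squarefree $g\leq k^{1/3}$ whose prime factors all lie in $\cQ$, and put
\[
V:=\prod_{\ell\in\cQ}\left(1-\frac{\nu(\ell)}{\ell}\right).
\]
We first show that
\begin{equation}\label{Hsum}
\sum_{g\in\mathcal{G}}H(g)\geq\frac1{2V}.
\end{equation}
Form a random squarefree integer $\mathbf{g}$ by including each $\ell\in\cQ$ as a factor independently with probability $\nu(\ell)/\ell$. Then $\mathbb{P}(\mathbf{g}=g)=VH(g)$ for $g\in\mathcal{G}$, and
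\[
\mathbb{E}\log\mathbf{g}\leq4\sum_{\ell\leq y}\frac{\log\ell}{\ell}=\frac{L}{25}+O(1)\leq\frac L6.
\]
By Markov's inequality, $\mathbf{g}\leq k^{1/3}$ with probability at least $1/2$. This is \eqref{Hsum}.

Now let $\fA\subseteq\T$ be a measurable set whose translates
\begin{equation}\label{translates}
\fA+\frac hg\qquad(g\in\mathcal{G},\ h\bmod g,\ (h,g)=1)
\end{equation}
are pairwise disjoint. Apply Lemma \ref{mont} with $c_n=1_I(n)e(n\alpha)$, integrate over $\alpha\in\fA$, and sum over $g\in\mathcal{G}$. By \eqref{Hsum},
\begin{equation}\label{general}
|I|=\int_\T|f_I|^2\geq\sum_{g\in\mathcal{G}}H(g)\int_\fA|f_I|^2\geq\frac1{2V}\int_\fA|f_I|^2.
\end{equation}

To prove \eqref{siftA}, take $\fA=\fM_0$ and let $\cQ$ consist of all primes up to $y$. The fractions $h/g$ are at least $k^{-2/3}$ apart in $\T$, so the sets \eqref{translates} are disjoint. Combining \eqref{general} with \eqref{central} gives $|I|\leq24kV$.

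To prove \eqref{siftB}, take $\fA=\fM$ and let $\cQ$ consist of the primes in $(w,y]$. By \eqref{general}, we only have to check disjointness. Suppose that $\fM+h/g$ meets $\fM+h'/g'$. Then there are integers $b,b'$ and $1\leq d,d'\leq w$ with
\[
\left\|\frac bd-\frac{b'}{d'}+\frac hg-\frac{h'}{g'}\right\|\leq\frac{2w}{k}.
\]
The rational number on the left has denominator at most $w^2k^{2/3}<k/(2w)$, so it is an integer. Every prime factor of $gg'$ exceeds $w$, so $(dd',gg')=1$. It follows that $h/g-h'/g'$ is itself an integer, that is, $g=g'$ and $h\equiv h'\pmod g$. This proves Lemma \ref{sifted}, and with it Theorem \ref{thm}.\qed

\section{Concluding Remarks}

Only the primes up to $P$ were assigned residue classes. The interval in Theorem \ref{thm} can therefore be found with
\[
n\leq\prod_{p\leq P}p=\exp\left(\frac{k}{(\log k)^{1/2-o(1)}}\right).
\]

We also indicate why the exponent $5/2$ is the limit of the construction. Keep Stages 1 and 2, and allow any choice of classes for the primes $x<p\leq k$, subject to each class containing at most $r$ elements of $\cS$, where $2\leq r\leq L$. Join two elements of $\cS$ when they lie in a common chosen class. Let $L^{1/3}\leq D\leq L^2$. An edge whose endpoints are congruent modulo a prime $d\in(D,2D]$ must come from a prime $p\leq k/D$. Each edge has this property for only $O(1)$ such $d$, since its endpoints differ by $jp$ with $j\leq L^2$. So for some $d$ the number of such edges is
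\[
O\left(\frac{r^2k\log D}{D^2L}\right).
\]
The fundamental lemma of the sieve and the Bombieri--Vinogradov theorem give $|\cS|\asymp\sigma k/L$. Thus the number of such edges is at most $|\cS|/2$ when $D$ is a large constant multiple of $r(\log_2k/\sigma)^{1/2}$. Deleting one endpoint of each, and passing to the largest residue class modulo $d$, leaves an independent set of size $\gg|\cS|/D=k/(rL^{5/2+o(1)})$.

A larger exponent would therefore require classes containing a positive power of $\log k$ elements of $\cS$. The conjecture of Maier and Pomerance predicts, through \eqref{cover}, that at least the exponent $3$ is attainable. In the other direction, we do not know whether $M(k)\geq k^{1/2+c}$ for some $c>0$ and all large $k$.

\end{document}
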